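# On close Sperner systems of integer vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a conjecture of Nagy and Patkós: a family of vectors in $\{0,1,\dots,q-1\}^n$ with pairwise skew distance one has at most $C_qn$ members. The largest such family turns out to have order $q^2n$. We also bound families with any prescribed set of skew distances, and, for large $n$, we find the order in both $q$ and $n$ when the allowed distances are $1,\dots,s$ or $0,1,\dots,s$. The proofs cut the family into a chain of blocks, inside which a bounded number of coordinates suffices to make a rank argument triangular.

## 1. Introduction

The *skew distance* of two sets $A$ and $B$ is the smaller of $|A\setminus B|$ and $|B\setminus A|$. Frankl, Füredi and Pach [5] studied families in which it is bounded. Boros, Gurvich and Milanič [1] showed that subsets of an $n$-set with pairwise skew distance one number at most $n$. Nagy and Patkós [10] proved the bound $\sum_{i\le s}\binom ni$ when the skew distances take $s$ positive values. This extends a theorem of Frankl [4] in which both differences are prescribed; see [7, 11] for later work.

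Nagy and Patkós also carried the definition over to vectors in $\{0,1,\dots,q-1\}^n$. For pairwise skew distance one their theorem gives the bound $O_q(n^{q-1})$, and they conjectured that the truth is linear in $n$ for every $q$. In this paper we prove the conjecture, with the correct dependence on $q$.

The difficulty is that sets can be sorted by size, so that the smaller difference always points in the same direction, whereas for vectors these directions can form cycles. We show that, after passing to a constant fraction of the family, all cycles lie in blocks of bounded Hamming diameter. A single auxiliary matrix, of rank independent of $n$, then disposes of the cycles in all blocks at once.

Section 2 contains the definitions, the main theorem and a construction. The theorem is proved in Section 3. In Section 4 we refine the argument, and obtain in Theorem 2 the right power of $q$ for large $n$ when the allowed distances are $1,\dots,s$ or $0,1,\dots,s$. Open questions are collected in the Remarks at the end.

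## 2. Skew distances of vectors

Throughout, $q\ge2$, $Q=\{0,1,\dots,q-1\}$ and $[n]=\{1,\dots,n\}$. For integer vectors $A$ and $B$ with the same index set, put
$$e(A,B)=|\{i:A_i>B_i\}|,\qquad \operatorname{sd}(A,B)=\min\{e(A,B),e(B,A)\}.$$
Thus $e(A,B)=0$ means that $A\le B$ coordinatewise. If $A_i>C_i$, then $A_i>B_i$ or $B_i>C_i$, and therefore
$$e(A,C)\le e(A,B)+e(B,C).\tag{2.1}$$

A family has *skew diameter at most $t$* if any two of its members satisfy $\operatorname{sd}(A,B)\le t$. Given a set $L$ of positive integers, a family is an *$L$-close Sperner system* if any two distinct members satisfy $\operatorname{sd}(A,B)\in L$. Such a family is an antichain. We write $f_L(q,n)$ for the largest size of an $L$-close Sperner system in $Q^n$. The conjecture of [10] says that $f_{\{1\}}(q,n)\le C_qn$.

**Theorem 1.** *Let $L$ be a set of $s$ positive integers with largest element $t$. Then*
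$$f_L(q,n)\le 2\cdot 9^{7t}(7t)^t\,q^{s+t}n^s.\tag{2.2}$$
*Moreover, there are absolute constants $c,C>0$ such that*
$$c\,q^2n\le f_{\{1\}}(q,n)\le C\,q^2n\qquad\text{for all }q\ge2\text{ and }n\ge4.$$

The lower bound is the case $j=s=1$ of the inequality
$$f_{[s]}(q,n)\ge c_s\,q^{s+j}n^{s-j+1}\qquad(1\le j\le s,\ n\ge2s+2),\tag{2.3}$$
where $c_s>0$ depends only on $s$.

To prove (2.3), let $m=\lfloor n/(2s+2)\rfloor$. Choose pairwise disjoint sets of coordinates: $m$ *cores* of size $2j+1$, $m$ single coordinates called *markers*, and $s-j$ *pools* of size $m$. This uses $(s+j+2)m\le n$ coordinates. A vector has *type $k$* if

- it equals $q-1$ on the first $k-1$ cores, and is arbitrary on the $k$-th core;
- it equals $1$ on the $k$-th marker;
- it has exactly one nonzero entry in each pool;
- it vanishes everywhere else.

The vectors of a given type have at most $(2s+1)q$ different coordinate sums. For each $k\in[m]$ we keep those with the most frequent sum. This leaves at least
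$$m\cdot\frac{q^{2j+1}\big((q-1)m\big)^{s-j}}{(2s+1)q}$$
vectors, which is of the order claimed in (2.3).

Two retained vectors of the same type are incomparable. One of them exceeds the other in at most $j$ core coordinates, and in at most one coordinate of each pool, so their skew distance lies in $[s]$. Now let $A$ have type $k$ and $B$ type $l>k$. Each exceeds the other on its own marker. Apart from that marker, $A$ can exceed $B$ only in the pools, so that $e(A,B)\le1+s-j\le s$. This proves (2.3).

It is useful to see why the proof for sets does not carry over. The argument of [10] rests on the fact that the matrix with entries $\prod_{\ell\in L}(\ell-e(A,B))$ has small rank, and becomes triangular when the sets are sorted by size. For $L=\{1\}$ and the vectors
$$(0,1,2),\quad(1,2,0),\quad(2,0,1)$$
no ordering makes it triangular, since each vector exceeds the cyclically next one in one coordinate and is exceeded by it in two. Multiplying the matrix entrywise by its transpose makes it diagonal, but this gives only a bound of order $n^{2s}$.

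## 3. Proof of the theorem

We deduce (2.2) from the following description of families of bounded skew diameter. They are not assumed to be antichains.

**Claim 1.** *Let $\mathcal F\subseteq Q^n$ have skew diameter at most $t$, where $t\ge1$, and put $r=7t$. There is a subfamily $\mathcal G$ with $|\mathcal G|\ge|\mathcal F|/(2\cdot9^r)$, partitioned into a sequence of $T$ blocks, and there are pairwise disjoint sets $V_\nu\subseteq[n]$ indexed by a set $S$ of at most $r$ slots, with the following properties. Each $A\in\mathcal G$ has, in each slot $\nu$, a position $p_\nu(A)\in V_\nu$ and an integer value $a_\nu(A)$. Each function $a_\nu$ takes at most $q$ values. Furthermore:*

(P1) *If $A$ lies in an earlier block than $B$, then $e(B,A)>t$.*

(P2) *If $A$ and $B$ lie in the same block, then*
$$e(A,B)=\big|\{\nu\in S:\ p_\nu(A)\ne p_\nu(B)\ \text{ or }\ a_\nu(A)>a_\nu(B)\}\big|.$$

(P3) *$T\le\gamma n$, where $\gamma$ depends only on $q$ and $t$.*

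Property (P3) will be needed only in Section 4.

We also use two facts about ranks. First, the rank of an entrywise product of two matrices is at most the product of their ranks. Second, consider a list of vectors with at most $m$ coordinates, $m\ge1$, in which each coordinate takes at most $q$ values. If $P$ is a polynomial of degree at most $j$, then
$$\operatorname{rank}\big(P(e(A,B))\big)_{A,B}\le(qm)^j.\tag{3.1}$$
Indeed, as a function of $B$, the number $e(A,B)$ is a sum of indicator functions of conditions $B_i<\alpha$, where $\alpha$ is a value of the $i$-th coordinate other than the least. Together with the constant function $1$ there are at most $qm$ such functions. Every row of the matrix is a linear combination of products of $j$ of them.

*Claim 1 implies* (2.2). Let $\mathcal F$ be an $L$-close Sperner system, and let $\mathcal G$ be as in Claim 1. Write $a(A)=(a_\nu(A))_{\nu\in S}$. For $A,B\in\mathcal G$ define
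$$M(A,B)=\prod_{\ell\in L}\big(\ell-e(A,B)\big)\cdot\prod_{\ell=1}^{t}\big(\ell-e(a(B),a(A))\big).$$
The diagonal entries are nonzero, and by (3.1) the rank of $M$ is at most $(qn)^s(qr)^t$.

Suppose that $A\ne B$ and $M(A,B)\ne0$. Then $e(A,B)\notin L$, whence $e(B,A)\in L$. In particular,
$$e(B,A)\le t\qquad\text{and}\qquad e(B,A)\ne e(A,B).\tag{3.2}$$
By (P1), the block of $B$ is not later than that of $A$.

Assume that the two blocks coincide. By (P2) we have $e(a(B),a(A))\le e(B,A)\le t$. As the second product in $M(A,B)$ does not vanish, it follows that $e(a(B),a(A))=0$, that is, $a(B)\le a(A)$. If $a(B)=a(A)$, then (P2) gives $e(A,B)=e(B,A)$, contrary to (3.2). So $a(B)$ has a strictly smaller coordinate sum than $a(A)$.

Now list $\mathcal G$ block by block, and within each block by increasing coordinate sum of $a(A)$. We have shown that $M$ is triangular in this order. Hence $|\mathcal G|\le(qn)^s(qr)^t$, and (2.2) follows.

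Claim 1 is in turn a consequence of the next statement.

**Claim 2.** *Let $\mathcal F\subseteq Q^n$ have skew diameter at most $t$. Then a subfamily containing at least half of $\mathcal F$ can be partitioned into a sequence of blocks satisfying* (P1) *and* (P3)*, such that each block has a member, its centre, from which every member of the block differs in at most $7t$ coordinates.*

*Claim 2 implies Claim 1.* We use the random partition argument of Erdős and Kleitman [2]. Assign each coordinate, independently and uniformly, to one of $r=7t$ classes $V_1,\dots,V_r$. Any given set of at most $r$ coordinates falls into distinct classes with probability at least $r!/r^r>3^{-r}$. Hence, for some assignment, at least a fraction $3^{-r}$ of the subfamily consists of vectors that differ from their centre in at most one coordinate of each class. We keep these vectors.

For a retained vector $A$ with centre $Z$, put
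$$a_\nu(A)=\sum_{i\in V_\nu}(A_i-Z_i).$$
Let $\mathcal G$ consist of the retained vectors with the most frequent sign vector $(\operatorname{sgn}a_\nu(A))_{\nu\in[r]}$. Then $|\mathcal G|\ge|\mathcal F|/(2\cdot9^r)$. Let $S$ be the set of indices where this sign vector is nonzero. For $\nu\in S$, let $p_\nu(A)$ be the unique coordinate in $V_\nu$ where $A$ differs from its centre. Each $a_\nu$ with $\nu\in S$ takes at most $q-1$ values on $\mathcal G$, and (P1) and (P3) are inherited.

To check (P2), let $A,B\in\mathcal G$ have the same centre. They agree on the classes $V_\nu$ with $\nu\notin S$. Let $\nu\in S$. If $p_\nu(A)=p_\nu(B)$, then $A$ exceeds $B$ in one coordinate of $V_\nu$ when $a_\nu(A)>a_\nu(B)$, and otherwise in none. If $p_\nu(A)\ne p_\nu(B)$, then $A$ exceeds $B$ in exactly one coordinate of $V_\nu$. This coordinate is $p_\nu(A)$ if the common sign is positive, and $p_\nu(B)$ if it is negative. Summing over $\nu$ gives (P2).

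The blocks will be intervals in the following linear order.

**Claim 3.** *A family of skew diameter at most $t$ can be linearly ordered so that $e(A,B)\le2t$ whenever $A$ precedes $B$.*

*Proof of Claim 3.* Write $A\prec B$ if $e(B,A)>2t$. We show by induction on $m\ge1$ that every chain $A_0\prec A_1\prec\dots\prec A_m$ satisfies $e(A_m,A_0)>t$. For $m=1$ this is clear. For $m>1$ we have $e(A_{m-1},A_0)>t$, and hence $e(A_0,A_{m-1})\le t$ by the bound on the skew diameter. Now (2.1) gives
$$e(A_m,A_0)\ge e(A_m,A_{m-1})-e(A_0,A_{m-1})>t.$$

In particular $A_m\ne A_0$, so the relation $\prec$ has no cycles. Peel off the layer of vectors that have no predecessor under $\prec$, and repeat with the remaining vectors until none is left. List the layers in the order of their removal. If $A$ precedes $B$ in this list, then $B\prec A$ fails, which is the assertion. $\square$

*Proof of Claim 2.* We may assume that $\mathcal F$ is nonempty, and order it as in Claim 3. Let $Z_1$ be its first member. As long as possible, let $Z_{k+1}$ be the first member after $Z_k$ with $e(Z_{k+1},Z_k)>5t$. These vectors cut $\mathcal F$ into consecutive intervals, the $k$-th of which begins with $Z_k$.

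As blocks we take either the odd-numbered or the even-numbered intervals, whichever contain more vectors in total. The centre of the $k$-th interval is $Z_k$. There are three assertions to verify.

A1. *Each vector differs from its centre in at most $7t$ coordinates.* If $A$ lies in the $k$-th interval, then $e(A,Z_k)\le5t$ by construction, and $e(Z_k,A)\le2t$ by Claim 3.

A2. *Property* (P1) *holds.* Let $A$ lie in the $k$-th interval and $B$ in the $l$-th, with $l\ge k+2$. Then $A$ precedes $Z_{k+1}$, and $Z_{k+2}$ precedes or equals $B$. By (2.1) and Claim 3,
$$5t<e(Z_{k+2},Z_{k+1})\le e(Z_{k+2},B)+e(B,A)+e(A,Z_{k+1})\le e(B,A)+4t.$$

A3. *Property* (P3) *holds.* By A2 and the bound on the skew diameter, the centres $X,Y$ of any two distinct blocks satisfy
$$e(X,Y)\ne e(Y,X).\tag{3.3}$$
There are at most $qn$ possible coordinate sums. It therefore suffices to bound the number of centres with a given sum in terms of $q$ and $t$.

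If $X$ and $Y$ have the same sum and $e(X,Y)\le t$, then $e(Y,X)\le t(q-1)$. So any two centres with the given sum differ in at most $u=tq$ coordinates. Fix one of them, $Z$, and attach to each of them the set of coordinates where it differs from $Z$.

The sunflower lemma of Erdős and Rado [3] says that, given $u$ and $m$, every sufficiently long list of sets of size at most $u$ contains $m$ sets whose pairwise intersections all equal one set $W$. Suppose that our list is long enough for this with $m>q^u(u+1)^2$. By the pigeonhole principle, two of the $m$ corresponding centres, $X$ and $Y$, agree on $W$, exceed $Z$ in the same number $\alpha$ of coordinates outside $W$, and fall short of $Z$ in the same number $\beta$ of coordinates outside $W$. Outside $W$ they differ from $Z$ on disjoint sets. Hence $e(X,Y)=\alpha+\beta=e(Y,X)$, contrary to (3.3). $\square$

This completes the proof of Theorem 1.

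## 4. The dependence on $q$ for large $n$

For $L=[s]$, Theorem 1 gives a bound of order $q^{2s}n^s$. By (2.3), neither exponent can be lowered in a bound valid for all $q$ and $n$. When $n$ is large compared with $q$, however, the right power is $q^{s+1}$.

The same argument treats the analogue for vectors of the problem in [5], where skew distance zero is allowed. Let $g_s(q,n)$ be the largest size of a family in $Q^n$ of skew diameter at most $s$.

**Theorem 2.** *For every $s\ge1$ there are constants $c_s,C_s>0$ such that, for all $q\ge2$ and $n\ge n_0(q,s)$,*
$$c_s\,q^{s+1}n^{s}\le f_{[s]}(q,n)\le C_s\,q^{s+1}n^{s},\tag{4.1}$$
$$c_s\,q^{s+1}n^{s+1}\le g_s(q,n)\le C_s\,q^{s+1}n^{s+1}.\tag{4.2}$$

*Proof.* The lower bound in (4.1) is the case $j=1$ of (2.3).

For the lower bound in (4.2), let $m=\lfloor n/(s+1)\rfloor$. Choose a chain of $(q-1)m+1$ vectors on $m$ coordinates, and $s$ further disjoint pools of $m$ coordinates. Take all vectors that consist of a member of the chain, one nonzero entry in each pool, and zeros elsewhere. There are more than $((q-1)m)^{s+1}$ of them. Of any two, one that is weakly lower in the chain exceeds the other in at most one coordinate of each pool, and nowhere else. So the skew diameter is at most $s$.

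For the upper bounds, let $\mathcal F$ have skew diameter at most $s$, and apply Claim 1 with $t=s$ and $r=7s$. For $K\subseteq S$, let $p_K(A)$ and $a_K(A)$ be the tuples of positions and values of $A$ in the slots of $K$. For $A$ and $B$ in the same block, let $e_K(A,B)$ be the number of slots of $K$ that are counted in (P2).

**Claim 4.** *The family $\mathcal G$ can be partitioned into at most $(2r)^r$ parts with the following property. For each part $\mathcal H$ there is a partition $S=D\cup K$, with $d=|D|\le s$, such that any $A,B\in\mathcal H$ in the same block satisfy:*

(K1) $\min\{e_K(A,B),e_K(B,A)\}\le s-d$;

(K2) *if $a_K(A)=a_K(B)$, then $p_K(A)=p_K(B)$.*

Let us first derive the theorem from this claim. We bound a part $\mathcal H$ in two ways.

By (P2) and (K2), a vector $A\in\mathcal H$ is determined by its block, by $a(A)$ and by $p_D(A)$. Hence (P3) gives
$$|\mathcal H|\le\gamma\,q^r n^{d+1}.\tag{4.3}$$

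Next, every antichain $\mathcal A\subseteq\mathcal H$ satisfies
$$|\mathcal A|\le(qn)^s(qr)^{s-d}.\tag{4.4}$$
To see this, consider the matrix on $\mathcal A\times\mathcal A$ with entries
$$N(A,B)=\prod_{\ell=1}^{s}\big(\ell-e(A,B)\big)\cdot\prod_{\ell=1}^{s-d}\big(\ell-e(a_K(B),a_K(A))\big).$$
Its diagonal entries are nonzero, and by (3.1) its rank is at most the right-hand side of (4.4).

Suppose that $A\ne B$ and $N(A,B)\ne0$. As $\mathcal A$ is an antichain, $e(A,B)\ge1$, and therefore $e(A,B)>s$. Thus $e(B,A)\le s$, and by (P1) the block of $B$ is not later than that of $A$. If the blocks coincide, then
$$e_K(A,B)\ge e(A,B)-d>s-d\ge0.$$
By (K1) we get $e(a_K(B),a_K(A))\le e_K(B,A)\le s-d$. The second product in $N(A,B)$ does not vanish, so $a_K(B)\le a_K(A)$. Equality would give $e_K(A,B)=0$ by (K2), which is not the case. Hence $N$ is triangular when $\mathcal A$ is listed by blocks, and within blocks by the coordinate sum of $a_K$. This proves (4.4).

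Now let $\mathcal F$ be an $[s]$-close Sperner system. A part with $d\ge s-1$ has at most $r\,q^{s+1}n^s$ members by (4.4). A part with $d\le s-2$ has at most $\gamma q^rn^{s-1}$ members by (4.3). For $n\ge\gamma q^r$ the second bound is smaller than the first. The number of parts and the ratio $|\mathcal F|/|\mathcal G|$ are bounded in terms of $s$, and (4.1) follows.

Finally, let $\mathcal F$ be any family of skew diameter at most $s$. A part with $d=s$ splits by coordinate sum into at most $qn$ antichains, so it has at most $(qn)^{s+1}$ members by (4.4). A part with $d\le s-1$ has at most $\gamma q^rn^s$ members by (4.3). This gives (4.2) in the same way.

*Proof of Claim 4.* The argument is a variant of Füredi's delta-system method [6], and its counting step is the flower lemma of Håstad, Jukna and Pudlák [8], which we reprove in the form needed.

Call $D\subseteq S$ *free* for $A\in\mathcal G$ if the following holds. For every set $W$ of at most $r$ coordinates there is a vector $A'\in\mathcal G$ in the block of $A$ that has the same positions and values as $A$ in the slots outside $D$, and whose positions in the slots of $D$ avoid $W$. The empty set is always free. For each $A$, fix a free set $D(A)$ of maximum size.

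Let $D=D(A)$, $d=|D|$ and $K=S\setminus D$, and let $B$ lie in the block of $A$. Take for $W$ the set of positions of $B$. By (P2), the resulting vector $A'$ satisfies
$$e(A',B)=e_K(A,B)+d,\qquad e(B,A')=e_K(B,A)+d.$$
Since $\operatorname{sd}(A',B)\le s$, we obtain (K1). The case $B=A$ shows that $d\le s$.

Now fix a block, a set $D$ with complement $K$, and a tuple $b$ of values. Let $\mathcal E$ be the family of all $A$ in this block with $D(A)=D$ and $a_K(A)=b$, and put $\Pi=\{p_K(A):A\in\mathcal E\}$. We assert that
$$|\Pi|\le r^{|K|}.\tag{4.5}$$

Suppose not. Choose $J\subseteq K$ of maximum size such that more than $r^{|K|-|J|}$ tuples of $\Pi$ have one and the same restriction to $J$, and let $\Pi'$ be the set of these tuples. The empty set qualifies and $K$ does not, so $J$ exists and $J\ne K$.

Let $W$ be a set of at most $r$ coordinates. Each coordinate belongs to at most one of the sets $V_\nu$. By the maximality of $J$, it therefore occurs in a slot of $K\setminus J$ in at most $r^{|K|-|J|-1}$ tuples of $\Pi'$. Consequently there is a vector $A''\in\mathcal E$ with $p_K(A'')\in\Pi'$ whose positions in $K\setminus J$ avoid $W$. As $D$ is free for $A''$, some $A'$ in the same block has the positions and values of $A''$ on $K$, and has positions avoiding $W$ on $D$ as well.

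Fix $A\in\mathcal E$ with $p_K(A)\in\Pi'$. For every $W$, the vector $A'$ just found has the positions and values of $A$ on $J$, and its positions on $S\setminus J$ avoid $W$. Thus $S\setminus J$ is free for $A$. It strictly contains $D=D(A)$, a contradiction. This proves (4.5).

Give the tuples in each set $\Pi$ distinct labels from $[r^r]$. Partition $\mathcal G$ according to $D(A)$ and the label of $p_K(A)$. There are at most $2^rr^r$ parts, and each satisfies (K1) and (K2). This proves Claim 4, and with it the theorem. $\square$

**Remarks.** (1) Our results give orders of magnitude only. We do not know the best constant in $f_{\{1\}}(q,n)\le Cq^2n$. Nor does the method decide whether $f_{[s]}(2,n)=\binom ns$ for $n\ge2s$.

(2) For $s\ge2$, the order of $f_{[s]}(q,n)$ is left open when $q$ and $n$ grow at comparable rates. By (2.2) and (2.3) it lies between $q^{s+1}n^s+q^{2s}n$ and $q^{2s}n^s$. We also do not know whether $f_L(q,n)/n^{|L|}$ is bounded in terms of $q$ and $|L|$ alone, as it is for $q=2$.

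(3) One may measure how two vectors cross by the sizes of their coordinate differences instead of their number. This leads to the conjecture of Felsner, Krawczyk and Micek on crossing vectors [9], where cyclic configurations also occur. The present argument does not settle that conjecture.
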